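\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hSym}{\widehat{\mathrm{Sym}}\,}
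\newcommand{\Img}{\mathrm{Im}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\title{Pluripotential Koszul Duality and Hyperk\"ahler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify a geometry that is Koszul dual to pluripotential homotopy theory. Up to weak equivalence, a Lie algebra with two differentials that satisfies the $\del\delb$-property and has finite-dimensional cohomology in degree one is the same thing as a formal germ of a hypercomplex manifold. The triple ABC-Massey product becomes the curvature tensor, and strong formality becomes flatness. For Higgs bundles and instantons the germ is that of the hyperk\"ahler moduli space. As an application, the pluripotential homotopy type of the deformation algebra of one stable Higgs bundle of coprime rank and degree determines the underlying curve.
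\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The forms on a complex manifold carry two anticommuting differentials. So do the forms with values in a unitary flat bundle, in a Higgs bundle with its harmonic metric, or in an instanton bundle over a hyperk\"ahler manifold. Pluripotential homotopy theory \cite{Ste25} studies such algebras up to the maps that are bijective on Bott--Chern and Aeppli cohomology. Its first secondary invariants are the \emph{ABC-Massey products} of Angella and Tomassini \cite{AT15}, which obstruct the \emph{strong formality} of Milivojevi\'c and Stelzig \cite{MS24}. Sopena-Gilboy \cite{SG26} has developed operadic Koszul duality in this setting, and has placed the triple products at the start of an infinite family of operations.

Much recent work asks whether these operations vanish. They do on toric and homogeneous K\"ahler manifolds \cite{PSZ25} and, by a theorem of Contr\`o, on compact hyperk\"ahler manifolds \cite{Con26}. They do not on curves of genus at least two, on certain rational threefolds \cite{PSZ24}, or on certain Calabi--Yau threefolds \cite{MMS25}. They also obstruct mixed Hodge formality \cite{Mag26}.

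In this paper we ask what the operations measure. With one differential, the answer comes from deformation theory: a dg Lie algebra is equivalent to a formal moduli problem \cite{GM88,Hin01,Pri10,Lur11}, and its Massey products are the equations of the moduli space. At a smooth point without automorphisms there are no equations, and the germ has no invariant besides its dimension. We show that a second differential makes the differential geometry of the moduli space visible.

Let $L$ be a graded Lie algebra with anticommuting differentials $d_1$ and $d_2$. The natural Maurer--Cartan equation asks for $a_1,a_2\in L^1$ such that
\[
z_1(d_1+[a_1,-])+z_2(d_2+[a_2,-])
\]
has zero curvature for every $z\in\CC^2$. For the deformation algebra of a Higgs bundle, its real solutions are the solutions of Hitchin's equations. We construct from this equation a \emph{hypercomplex germ} $M_L$, that is, a formal disc with an integrable action of the quaternions on its tangent bundle (or the complexification of such a structure). Our main result is that no information is lost.

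\begin{thmintro}\label{intro:equiv}
The functor $L\mapsto M_L$ is an equivalence between
\begin{enumerate}
\item the homotopy category of bidifferential Lie algebras which satisfy the $\del\delb$-property and whose cohomology is finite-dimensional and concentrated in degree one, and
\item the category of hypercomplex germs.
\end{enumerate}
The same holds in the presence of a bigrading, of a reality condition, or of both.
\end{thmintro}

The inverse functor is a cobar construction applied to the Dolbeault algebra of the germ. Note that each dg Lie algebra $(L,z_1d_1+z_2d_2)$ in the theorem is quasi-isomorphic to an abelian one, so the whole structure is invisible to ordinary homotopy theory.

The tangent space of $M_L$ is $H^1(L)\otimes\CC^2$, and $M_L$ has a canonical torsion-free connection, the Obata connection. In the hyperk\"ahler case this is the Levi-Civita connection. We prove:

\begin{thmintro}\label{intro:curv}
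Let $L$ be as in Theorem~\ref{intro:equiv}. The curvature of $M_L$ at the origin is the triple ABC-Massey product:
\[
R(e\otimes z,f\otimes w)\,g=(z_1w_2-z_2w_1)\,\langle e,f,g\rangle,\qquad e,f,g\in H^1(L).
\]
The ABC-Massey products vanish uniformly through length $n$ if and only if $\nabla^kR$ vanishes at the origin for all $k\leq n-3$. The Lie algebra $L$ is strongly formal if and only if $M_L$ is flat.
\end{thmintro}

The hyperk\"ahler moduli spaces of gauge theory arise in this way.

\begin{thmintro}\label{intro:moduli}
Let $L$ be the deformation algebra of a stable Higgs bundle on a compact Riemann surface, or of an irreducible instanton on a compact hyperk\"ahler four-manifold. Then $M_L$ is the germ of the moduli space. Two such algebras are therefore weakly equivalent, compatibly with their reality conditions, if and only if the hypercomplex germs of their moduli spaces are isomorphic.
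\end{thmintro}

A hyperk\"ahler metric is parallel. Hence the pluripotential homotopy type, together with the $L^2$-product on $H^1(L)$, determines the whole Taylor series of the metric. The germ $M_L$, the curvature formula and the first assertion of Theorem~\ref{intro:moduli} extend to unobstructed Higgs bundles and hyperholomorphic bundles in any dimension. We do not treat singular points of moduli spaces.

Since Hitchin's metric is analytic and complete, the germ has global consequences.

\begin{thmintro}\label{intro:torelli}
Fix coprime integers $n\geq2$ and $d$. Let $L$ be the deformation algebra of a stable Higgs bundle of rank $n$ and degree $d$ on a compact Riemann surface $C$ of genus at least two. Then $L$ is not strongly formal. Its real pluripotential homotopy type determines the entire Hitchin moduli space as a pointed hypercomplex manifold, and it determines $C$.
\end{thmintro}

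Several of the ingredients have a history. The two differentials on the deformation algebras, and their $\del\delb$-property, are due to Simpson \cite{Sim92} and Verbitsky \cite{Ver96}, following \cite{DGMS75,GM88}. Deligne and Simpson \cite{Sim97} describe the twistor space of Hitchin's metric by the pencil $z_1d_1+z_2d_2$, and the identification in Theorem~\ref{intro:moduli} rests on that description. Hypercomplex structures were encoded by differentials in the work of Salamon \cite{Sal86}, Verbitsky \cite{Ver96} and Kaledin \cite{Kal97}. Formulas for the curvature of moduli spaces in terms of Green operators are classical \cite{Ito88,ZT89,BS06}. Iterated Green operators also describe real mixed Hodge structures on homotopy types \cite{Gon19,Pri09}, and Kapranov \cite{Kap99} assembles curvature jets into an $L_\infty$-structure of a different kind. What is new here, to our knowledge, is that the germ is a \emph{complete} homotopy invariant, that every germ occurs, and that curvature is an ABC-Massey product.

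\medskip
The paper is organized as follows. Section~\ref{sec:prelim} introduces the objects on both sides of the correspondence in explicit terms. In Section~\ref{sec:koszul} we construct the two functors and prove Theorem~\ref{intro:equiv}. Section~\ref{sec:curv} contains the proof of Theorem~\ref{intro:curv}. In Section~\ref{sec:gauge} we turn to gauge theory and prove Theorems~\ref{intro:moduli} and~\ref{intro:torelli}. One induction, needed only in higher dimensions, is left to Appendix~\ref{app}.

\subsection*{Notation and conventions}
Vector spaces are complex, gradings are cohomological, and the Koszul sign rule applies. For $z,w\in\CC^2$ we write $z\wedge w=z_1w_2-z_2w_1$. Given a pair $(a_1,a_2)$ of objects that can be added, we put $a_z=z_1a_1+z_2a_2$. The dual $N^*$ of an infinite-dimensional space carries its linearly compact topology, and maps out of it are continuous. The maximal ideal of a local algebra is denoted by $\m$.

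\section{Maurer--Cartan elements and hypercomplex germs}\label{sec:prelim}

In this section we fix the algebraic setting, write down the Maurer--Cartan equation, and describe hypercomplex germs by their Dolbeault algebras.

\subsection{Bidifferential Lie algebras}
Let $\Lambda$ be the exterior algebra on two generators $d_1,d_2$ of degree one. A graded $\Lambda$-module is a graded vector space with two anticommuting differentials, and algebras in $\Lambda$-modules are called \emph{bidifferential}. As in \cite{Ste25}, we set
\[
H_{BC}=\frac{\ker d_1\cap\ker d_2}{\Img d_1d_2},\qquad H_A=\frac{\ker d_1d_2}{\Img d_1+\Img d_2}.
\]
A \emph{weak equivalence} is a morphism that is bijective on both. A module has the \emph{$\del\delb$-property} if $H_{BC}\to H_A$ is injective. An algebra is \emph{strongly formal} if a chain of weak equivalences joins it to an algebra with zero differentials.

We allow two kinds of additional structure, which we call \emph{symmetries}.
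\begin{itemize}
\item A \emph{bigrading} refines the degree so that $d_1=\delb$ and $d_2=\del$ have bidegrees $(0,1)$ and $(1,0)$. This is the setting of \cite{Ste25,SG26}.
\item A \emph{quaternionic structure} is an antilinear automorphism $j$ with
\[
j^2=(-1)^{\deg},\qquad jd_1=d_2j,\qquad jd_2=-d_1j.
\]
This is our reality condition. A real structure $\sigma$ on a bicomplex gives $j=(-1)^p\sigma$ in bidegree $(p,q)$.
\end{itemize}
If both are present, $j$ is to exchange the bidegrees $(p,q)$ and $(q,p)$. In all cases invariant subspaces have invariant complements.

Since $\Lambda$ is a finite-dimensional local Hopf algebra, free, projective and injective modules coincide, and the tensor product of a free module with any module is free. Both cohomologies vanish on free modules. In any module, a complement of $\ker d_1d_2$ generates a free summand, and $d_1d_2=0$ on a complementary summand. It follows that the $\del\delb$-property holds exactly for the modules
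\begin{equation}\label{eq:split}
H\oplus F,\qquad\text{with $F$ free and $d_1=d_2=0$ on $H$.}
\end{equation}
Then $H$ computes $H_{BC}$, $H_A$ and the cohomology of every $d_z$ with $z\neq0$. We call it the cohomology.

We will use the following form of Dade's lemma.

\begin{lemm}\label{lemm:dade}
A finite-dimensional $\Lambda$-module on which $d_z$ is exact for all $z\neq0$ is free.
\end{lemm}
\begin{proof}
After removing a free summand, we may assume $d_1d_2=0$. Let $S=\Img d_1+\Img d_2$ and let $T$ be a complement of $S$. Since $d_zS=0$, exactness says that $d_z\colon T\to S$ is bijective. Its determinant is a homogeneous polynomial in $z$ of degree $\dim T$ with no zero besides the origin. Hence $T=0$, and so $S=0$.
\end{proof}

\begin{defi}
A bidifferential Lie algebra $L$ is \emph{smooth} if it has the $\del\delb$-property, its cohomology $H$ is finite-dimensional and lies in degrees $\geq1$, and the bracket $H^1\otimes H^1\to H^2$ is zero. It is \emph{of degree one} if moreover $H=H^1$.
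\end{defi}

Both conditions are invariant under weak equivalence. For a smooth $L$ we fix a decomposition \eqref{eq:split}, compatible with the symmetries, and write $\pi\colon L\to H^1$ for the projection.

\subsection{The Maurer--Cartan equation}
The following equation is the one that defines twisting morphisms in \cite[\S5.1]{SG26}.

\begin{defi}
A \emph{Maurer--Cartan element} of a bidifferential Lie algebra is a pair $a=(a_1,a_2)$ of elements of degree one such that
\[
d_za_z+\tfrac12[a_z,a_z]=0\qquad\text{for all }z\in\CC^2.
\]
\end{defi}

The operators $d_i^a=d_i+[a_i,-]$ then anticommute and square to zero. A quaternionic structure acts on Maurer--Cartan elements by $(a_1,a_2)\mapsto(-ja_2,ja_1)$.

A \emph{test algebra} is a complete local commutative bidifferential algebra $S$ in degrees $\geq0$, with residue field $\CC$ and finite-dimensional quotients $S/\m^n$. By a Maurer--Cartan element of $L$ \emph{over $S$} we mean one of $\m\hot L=\varprojlim(\m/\m^n)\otimes L$. The group $\exp(\m\hot L)^0$ acts on these by
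\[
(e^s\cdot a)_z=a_z-\frac{e^{\ad s}-1}{\ad s}\,(d_z^as),
\]
and we denote the set of orbits by $\Def_L(S)$.

To linearize the equation, let $P$ be the $\Lambda$-module with basis $p_1,p_2$ in degree one and $q$ in degree two, and with $d_zp_w=(z\wedge w)q$. For any module $N$, put
\[
Z(N)=\{a\in N^1\times N^1: d_za_z=0\text{ for all }z\}=\Hom_\Lambda(P,N),\qquad W(N)=P\otimes N^*.
\]
Thus $Z(I\otimes N)=\Hom_\Lambda(W(N),I)$ for finite-dimensional $I$.

\begin{lemm}\label{lemm:cobound}
If $F$ is free, every element of $Z(F)$ has the form $ds:=(d_1s,d_2s)$ with $s\in F^0$.
\end{lemm}
\begin{proof}
The rule $p_i\mapsto d_i$ embeds $P$ in $\Lambda$, and $F$ is injective.
\end{proof}

Let $L$ be smooth and let $I$ be a finite-dimensional module in degrees $\geq0$. Then
\begin{equation}\label{eq:degrees}
(I\otimes H)^0=0,\qquad (I\otimes H)^1=I^0\otimes H^1.
\end{equation}
The functor $N\mapsto Z(N)/dN^0$ is additive and vanishes on free modules. Hence
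\[
Z(I\otimes L)/d(I\otimes L)^0=\Hom_\Lambda(W(H^1),I),
\]
naturally in $I$ and $L$. Taking $I=\m/\m^2$, every class in $\Def_L(S)$ has a \emph{linear part} $W(H^1)\to\m/\m^2$.

\subsection{Hypercomplex germs}
All germs in this paper are formal.

\begin{defi}
A \emph{hypercomplex germ} $M$ consists of a power series ring $\Oo$ in $2m$ variables, a free $\Oo$-module $E$ of rank $m$, and an isomorphism
\[
\rho\colon E\otimes\CC^2\longrightarrow T=\mathrm{Der}(\Oo),\qquad \rho_z(e):=\rho(e\otimes z),
\]
such that every $\rho_z(E)$ is closed under the Lie bracket. A morphism is a pointed map whose differential has the form $\phi\otimes\mathrm{id}$. A \emph{real structure} is an antilinear involution of $\Oo$ with a compatible antilinear map $j$ on $E$, such that $j^2=-1$ and $\overline{\rho_1(e)}=\rho_2(je)$.
\end{defi}

\begin{exam}\label{exam:hyper}
Consider a manifold with integrable complex structures $I,J,K$ satisfying the quaternion relations. Put $E=T^{0,1}_I$, $\rho_1(e)=e$, $\rho_2(e)=Je$ and $je=-J\bar e$. Then $\rho_z(E)=T^{0,1}_{I_z}$, where $I_z$ runs through the twistor sphere of complex structures. Taking Taylor series at a point gives a real hypercomplex germ. Conversely, a real structure turns the real form of $\End(\CC^2)$ into an action of the quaternions on the real tangent bundle. So real germs are the formal germs of hypercomplex manifolds in the usual sense.
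\end{exam}

Write $[\rho_ze,\rho_zf]=\rho_z([e,f]_z)$. The left side is a quadratic polynomial in $z$ with values in $E\otimes z$, so $[e,f]_z$ is linear in $z$. The leafwise de Rham differential $d_z$ of the foliation $\rho_z(E)$ acts on $\bigwedge_\Oo E^*$, and it is given by $\rho_z$ and $[-,-]_z$. It is therefore linear in $z$ as well. We obtain a bidifferential algebra
\[
\Aa_M=\Big(\bigwedge\nolimits_\Oo E^*,d_1,d_2\Big),
\]
the \emph{Dolbeault algebra} of $M$. In Example~\ref{exam:hyper} it consists of the $(0,*)$-forms, with $\delb$ and its twist by $J$.

\begin{defi}
A \emph{hypercomplex algebra} is a test algebra that is free as a complete graded commutative algebra, and such that $\m/\m^2\cong W(H)$ for a finite-dimensional space $H$ placed in degree one.
\end{defi}

Explicitly, there are generators $x_1^\alpha,x_2^\alpha$ of degree zero and $\xi^\alpha$ of degree one with $d_zx_w^\alpha\equiv(z\wedge w)\xi^\alpha$ modulo $\m^2$.

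\begin{prop}\label{prop:dolbeault}
The functor $M\mapsto\Aa_M$ is an anti-equivalence from hypercomplex germs to hypercomplex algebras. Real structures correspond to quaternionic structures.
\end{prop}
\begin{proof}
Given a hypercomplex algebra $\Aa$, let $\Oo=\Aa^0$, let $E$ be the dual of $\Aa^1$, and put $\rho_z(e)h=(d_zh)(e)$. By Nakayama's lemma $\rho$ is an isomorphism. Define $[e,f]_z$ by
\[
\alpha([e,f]_z)=\rho_z(e)\alpha(f)-\rho_z(f)\alpha(e)-(d_z\alpha)(e,f),\qquad\alpha\in\Aa^1.
\]
Taking $\alpha=d_zh$ shows that $\rho_z([e,f]_z)=[\rho_ze,\rho_zf]$. So we have a germ $M$ with $\Aa_M=\Aa$.

For any $z\neq0$, the algebra $\Aa$ is generated by $\Oo$ and $d_z\Oo$. Hence a map of graded algebras commutes with the differentials as soon as it does so on $\Oo$, and this says that its differential has the form $\phi\otimes\mathrm{id}$. Real and quaternionic structures are matched by $(j\alpha)(e)=\overline{\alpha(j^{-1}e)}$.
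\end{proof}

A bigrading on $\Aa_M$ corresponds to an action of $\CC^*$ on $M$ which rotates the parameter $z$. We call this a bigrading of the germ.

There is a unique connection $\nabla$ on $E$ for which the induced connection on $T$ is torsion-free \cite{Oba56}, that is,
\begin{equation}\label{eq:obata}
[\rho_ze,\rho_wf]=\rho_w(\nabla_{\rho_ze}f)-\rho_z(\nabla_{\rho_wf}e).
\end{equation}
Indeed, the case $z=(1,0)$, $w=(0,1)$ defines $\nabla$. The other cases follow by comparing the coefficients of $z_1z_2$ in $[\rho_ze,\rho_zf]=\rho_z([e,f]_z)$. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for the curvature of this \emph{Obata connection}.

\section{Koszul duality}\label{sec:koszul}

We represent Maurer--Cartan elements in each of the two variables, and show that the resulting functors are inverse to each other.

\subsection{Bar and cobar constructions}
The constructions below use the three-dimensional shift $P$, as suggested by a remark in \cite[\S5.5]{SG26}. Let $\mathfrak u$ be the free graded Lie algebra on $a_1,a_2$ of degree one and $b$ of degree two, with the derivations
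\begin{align*}
d_1a_1&=-\tfrac12[a_1,a_1],& d_1a_2&=b,& d_1b&=0,\\
d_2a_2&=-\tfrac12[a_2,a_2],& d_2a_1&=-b-[a_1,a_2],& d_2b&=[b,a_2].
\end{align*}
The Jacobi identity gives $d_1^2=0$, $d_2^2a_2=0$ and
\begin{align*}
(d_1d_2+d_2d_1)a_1&=\tfrac12[[a_1,a_1],a_2]+[[a_1,a_2],a_1]=0,\\
d_2^2a_1&=[[a_1,a_2],a_2]+\tfrac12[[a_2,a_2],a_1]=0.
\end{align*}
Also $(d_1d_2+d_2d_1)a_2=0$, and the relations on $b=d_1a_2$ follow from those on $a_2$. So $\mathfrak u$ is bidifferential, and morphisms out of $\mathfrak u$ are Maurer--Cartan elements. From now on we use
\[
c=b+\tfrac12[a_1,a_2]=\tfrac12(d_1a_2-d_2a_1)
\]
as the third generator, since it is compatible with the symmetries.

For a bidifferential Lie algebra $L$, let $C(L)=\hSym W(L)$. Its generators are the coefficients of tautological elements $a_1,a_2,c\in C(L)\hot L$. There are unique derivations $d_1,d_2$ of $C(L)$ for which the resulting map $\mathfrak u\to C(L)\hot L$ commutes with the differentials. They make $C(L)$ bidifferential, because the required relations hold in $\mathfrak u$ and in $L$. Their linear parts are the differentials of $W(L)$.

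In the same way, for a test algebra $S$ let $\m^\vee$ be the continuous dual of $\m$, and let $\Omega S$ be the free Lie algebra on $P\otimes\m^\vee$. Its generators are the coefficients of tautological elements $a_1,a_2,c\in\m\hot\Omega S$, and we define its differentials by the same requirement. By construction,
\[
\Hom(C(L),S)=\{\text{Maurer--Cartan elements of $L$ over $S$}\}=\Hom(\Omega S,L).
\]

\subsection{The germ of a Lie algebra}
Let $L=H\oplus F$ be smooth. The module $W(F)$ is the dual of a free module, so $W(F)=\Lambda\otimes B$ for a closed graded subspace $B$. Let $\Mm$ be the quotient of $C(L)$ by the closed ideal generated by
\[
B,\quad d_1B,\quad d_2B,\quad d_1d_2B,
\]
where the differentials are those of $C(L)$. This is a differential ideal, and the linear parts of its generators make up $W(F)$. By the formal inverse function theorem, $\Mm\cong\hSym W(H)$ as a graded algebra.

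\begin{lemm}[Gauge fixing]\label{lemm:gauge}
For every test algebra $S$, the map $\Hom(\Mm,S)\to\Def_L(S)$ is bijective.
\end{lemm}
\begin{proof}
Call a Maurer--Cartan element \emph{gauge fixed} if its classifying map $C(L)\to S$ kills $B$. We must show that each orbit contains exactly one such element. Write $I_k=\m^k/\m^{k+1}$.

Suppose that the classifying map of $\beta$ sends $B$ into $\m^k$. The induced map $B\to I_k$ extends to a $\Lambda$-linear map $W(F)\to I_k$, that is, to an element of $Z(I_k\otimes F)$. By Lemma~\ref{lemm:cobound} this element is $ds$ for some $s$, which we lift to $(\m^k\hot F)^0$. Now $e^s\cdot\beta\equiv\beta-ds$ modulo $\m^{k+1}$, so the classifying map of $e^s\cdot\beta$ sends $B$ into $\m^{k+1}$. Starting from $k=1$, the process converges to a gauge fixed element.

Next let $\beta$ and $\beta'=e^s\cdot\beta$ be gauge fixed, with $s\in(\m^k\hot L)^0$. The class of $\beta'-\beta$ in $Z(I_k\otimes L)$ is $-ds$. As a map $W(L)\to I_k$ it kills $B$, hence all of $W(F)$. By \eqref{eq:degrees} the class of $s$ lies in $I_k\otimes F$. It follows that $ds=0$ in $I_k\otimes L$. Since $I_k\otimes F$ is free, $s\equiv d_1d_2y$ modulo $\m^{k+1}$ for some $y\in\m^k\hot L$. The element $s'=d_1^\beta d_2^\beta y$ is killed by both $d_i^\beta$, so $e^{s'}$ fixes $\beta$. Replacing $e^s$ by $e^se^{-s'}$, we may take $s\in(\m^{k+1}\hot L)^0$. By induction $\beta'\equiv\beta$ modulo every power of $\m$.
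\end{proof}

Let $\Aa_L$ be the quotient of $\Mm$ by the closed differential ideal generated by the elements of negative degree. It has the same morphisms to test algebras as $\Mm$.

\begin{lemm}\label{lemm:smooth}
The algebra $\Aa_L$ is a hypercomplex algebra, with $\m/\m^2=W(H^1)$.
\end{lemm}
\begin{proof}
If $L$ is of degree one, then $\Aa_L=\Mm$ and there is nothing to prove. The general case is treated in Appendix~\ref{app}.
\end{proof}

We have obtained:

\begin{prop}\label{prop:represent}
For a smooth $L$, the functor $\Def_L$ is represented by a hypercomplex algebra $\Aa_L$. The linear part of the universal class is an isomorphism $W(H^1)\to\m/\m^2$.
\end{prop}

We define $M_L$ to be the germ whose Dolbeault algebra is $\Aa_L$. It is functorial in $L$ by Yoneda's lemma. A morphism of hypercomplex algebras which is bijective on $\m/\m^2$ is an isomorphism. So $L\mapsto M_L$ sends weak equivalences to isomorphisms.

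\begin{rema}\label{rema:sym}
If $L$ has symmetries, choose $B$ to be an invariant complement of $d_1W(F)+d_2W(F)$. Then $\Aa_L$ inherits the symmetries, and the gauge fixed universal element is invariant. If $S$ has symmetries and $\beta$ is invariant, the elements $s$ in the first half of the proof of Lemma~\ref{lemm:gauge} can be chosen invariant by averaging. So $\beta$ is gauge fixed by an invariant transformation, and its classifying map is equivariant.
\end{rema}

\subsection{The Lie algebra of a germ}
We now go in the opposite direction.

\begin{prop}\label{prop:cobar}
Let $\Aa$ be a hypercomplex algebra. Then $\Omega\Aa$ is of degree one, and the linear part of its tautological Maurer--Cartan element is an isomorphism.
\end{prop}
\begin{proof}
Write $W=\m/\m^2=W(H)$. Give weight at most $k$ to the functionals that vanish on $\m^{k+1}$, and let $\Omega_n\subset\Omega\Aa$ be spanned by the brackets of total weight at most $n$. The $\Omega_n$ are finite-dimensional submodules which exhaust $\Omega\Aa$. The associated graded Lie algebra is $G=\Omega(\hSym W)$, where $\hSym W$ has linear differentials.

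Fix $z\neq0$ and choose $w$ with $z\wedge w=1$. We have $d_za_w=c-\frac12[a_z,a_w]$, so $G$ is freely generated by the coefficients of $a_z$, $a_w$ and $d_za_w$. Let $Y$ be the span of the coefficients of $a_w$. Modulo $Y$, the coefficients of $d_za_w$ are those of $d_zY$. The coefficients of $a_z$ generate a $d_z$-stable subalgebra $G_z$, which is the ordinary Quillen construction on $(\hSym W,d_z)$. Thus $(G,d_z)$ is the free product of $G_z$ with the free Lie algebra on the acyclic complex $Y\oplus d_zY$. In particular, $G_z\to G$ is a weight-preserving quasi-isomorphism. The commutative operad is Koszul \cite[Ch.~13]{LV12}, so $G_z$ is acyclic in each weight $n\geq2$.

This holds for all $z\neq0$. By Lemma~\ref{lemm:dade}, the module $\Omega_n/\Omega_{n-1}$ is free for $n\geq2$. Hence $\Omega\Aa$ is the direct sum of $\Omega_1$ and a free module.

The identity of $W$ is an element $v=\sum x^\alpha\otimes h_\alpha$ of $Z(W\otimes H)$, where $h_\alpha$ is a basis of $H$. It is classified by a surjection $\varepsilon\colon\Omega_1\to H$. The weight one part of $G_z$ is the shifted dual of $(W,d_z)$, and the $d_z$-cohomology of $W$ has basis $x_z^\alpha$. On this part, $\varepsilon$ is the map $\ell\mapsto\sum\ell(x_z^\alpha)h_\alpha$. So $\varepsilon$ is a quasi-isomorphism for every $d_z$, and its kernel is free by Lemma~\ref{lemm:dade}. Therefore $\Omega\Aa$ is the sum of $H$ and a free module. Modulo $\m^2$, the map $\varepsilon$ takes the tautological element to $v$, so the linear part is the identity.
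\end{proof}

\subsection{Equivalence of homotopy categories}
By the homotopy category of Lie algebras of degree one, we mean the localization of their category at the weak equivalences.

\begin{theo}[Koszul duality]\label{theo:equiv}
The functors $L\mapsto M_L$ and $M\mapsto\Omega\Aa_M$ are inverse equivalences between the homotopy category of Lie algebras of degree one and the category of hypercomplex germs. The same is true with symmetries.
\end{theo}
\begin{proof}
For a hypercomplex algebra $\Aa$, the tautological element is classified by a natural morphism $\Aa_{\Omega\Aa}\to\Aa$. By Propositions~\ref{prop:represent} and~\ref{prop:cobar} it is bijective on $\m/\m^2$, hence an isomorphism.

Let $L$ be of degree one. Its universal element $a$ defines a morphism
\[
\varepsilon_L\colon\Omega\Aa_L\to L
\]
which takes the tautological element to $a$. Both elements have bijective linear parts. As linear parts are natural, $\varepsilon_L$ is bijective on cohomology, so it is a weak equivalence.

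It remains to see that $\varepsilon_L$ is natural in the homotopy category. Let $f\colon L\to L'$ induce $\phi\colon\Aa_{L'}\to\Aa_L$. The morphisms $f\varepsilon_L$ and $\varepsilon_{L'}\Omega(\phi)$ correspond to $f_*a$ and $\phi_*a'$. By the definition of $\phi$, we have $\phi_*a'=e^s\cdot f_*a$ for some $s$. Let
\[
\Pi=\Sym(t,d_1t,d_2t,d_1d_2t),\qquad |t|=0,
\]
be the path algebra of \cite{Ste25}. It is the sum of $\CC$ and a free module. So $L'\to L'\otimes\Pi$ is a weak equivalence, and the evaluations at $t=0$ and $t=1$ agree in the homotopy category. The element $e^{ts}\cdot f_*a$ defines a morphism $\Omega\Aa_L\to L'\otimes\Pi$ whose two evaluations are the given morphisms.

With symmetries, all these maps are equivariant by Remark~\ref{rema:sym}.
\end{proof}

\begin{rema}
By \cite[Theorem 4]{SG26}, Lie algebras in bicomplexes and $L_\infty^{pp}$-algebras have equivalent homotopy categories. The bigraded form of Theorem~\ref{theo:equiv} therefore classifies, up to weak equivalence, the $L_\infty^{pp}$-algebras whose underlying bicomplex is of degree one.
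\end{rema}

\section{Massey products and curvature}\label{sec:curv}

Throughout this section $L$ is smooth. The linear part of the universal class identifies the fibre of $E$ at the origin of $M_L$ with $H^1$.

\subsection{Triple products}
For $e,f\in H^1\subset L$, the element $[e,f]$ is closed and has zero class. Choose a symmetric bilinear map $u\colon H^1\times H^1\to L^0$ with
\[
d_1d_2\,u(e,f)=[e,f].
\]

\begin{defi}
The \emph{triple ABC-Massey product} of $e,f,g\in H^1$ is
\[
\langle e,f,g\rangle=\pi\big([u(e,f),g]+[u(f,g),e]+[u(g,e),f]\big)\in H^1.
\]
\end{defi}

The sum is $d_1d_2$-closed by the Jacobi identity, and $\pi$ takes its Aeppli class. This is the Lie version of the product of \cite{AT15}. The next theorem shows in particular that it does not depend on any choice.

\begin{theo}\label{theo:curv}
At the origin of $M_L$ we have $R(\rho_ze,\rho_wf)g=(z\wedge w)\langle e,f,g\rangle$.
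\end{theo}
\begin{proof}
Let $a$ be the universal element over $\Aa=\Aa_L$, and put
\[
v=\pi a,\qquad \xi=\tfrac12(d_1v_2-d_2v_1).
\]
The coefficients of $v_1,v_2$ are coordinates on $M_L$, and those of $\xi$ form a frame of $E^*$. We regard $H^1$ as the space of constant sections in the dual frame. Applying $\pi$ to the polarized Maurer--Cartan equation gives
\begin{equation}\label{eq:dv}
d_zv_w=(z\wedge w)\,\xi-\tfrac12\pi[a_z,a_w].
\end{equation}
As $a$ is gauge fixed, $a\equiv v$ modulo $\m^2$. Also $\pi[v_z,v_w]=0$ for degree reasons. So the last term of \eqref{eq:dv} lies in $\m^3$.

We first compute $a$ to second order. On $\Aa\hot L$ write $d_i=\delta_i+\del_i$, where $\delta_i$ acts on $\Aa$ and $\del_i$ acts on $L$. Extend $u$ over $\Aa$ with the same signs as the bracket, and set
\[
b_z=\tfrac12\big(\del_1u(v_2,v_z)-\del_2u(v_1,v_z)+u(\xi,v_z)\big).
\]
Modulo $\m^3$ we have
\[
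\delta_zu(v_2,v_z)=z_1u(\xi,v_z),\qquad \delta_zu(v_1,v_z)=-z_2u(\xi,v_z),\qquad \delta_zu(\xi,v_z)=0,
\]
and therefore
\[
\del_zb_z=-\tfrac12[v_z,v_z]+\tfrac12\del_zu(\xi,v_z),\qquad \delta_zb_z=-\tfrac12\del_zu(\xi,v_z).
\]
So $a-v-b$ defines an element of $Z(\m^2/\m^3\otimes L)$. It is killed by $\pi$, and hence lies in $Z(\m^2/\m^3\otimes F)$ by \eqref{eq:degrees}. By Lemma~\ref{lemm:cobound}, a gauge transformation by an element of $\m^2\hot F$ achieves $a\equiv v+b$ modulo $\m^3$. This changes $\pi a$ only by terms in $\m^3$. We keep the names $a$, $v$, $\xi$ for the new elements, so that \eqref{eq:dv} still holds.

The terms $[v_z,\del_iu(-,-)]$ take values in $L^2$ and are killed by $\pi$. Thus
\[
d_zv_z\equiv-\tfrac12\pi[v_z,u(\xi,v_z)]\pmod{\m^4}.
\]
Evaluate on a constant section $e$. Moving $\xi$ past $v_z$ produces one sign and reversing the bracket produces another, so $\rho_z(e)v_z=-\frac12\pi[u(e,v_z),v_z]+O(3)$. Here $O(k)$ denotes terms of order at least $k$ in the coordinates. By polarization,
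\begin{gather*}
\rho_z(e)v_w=(z\wedge w)e+\Phi(v_z,v_w)e+O(3),\\
\Phi(x,y)e:=-\tfrac14\pi\big([u(e,x),y]+[u(e,y),x]\big).
\end{gather*}

Now apply both sides of \eqref{eq:obata} to $v_z$, for constant sections $e$ and $f$. Up to $O(2)$, the left side is $(z\wedge w)\big(\Phi(e,v_z)f+2\Phi(f,v_z)e\big)$ and the right side is $(w\wedge z)\nabla_{\rho_ze}f$. Hence
\[
\nabla_{\rho_ze}f=-\Phi(e,v_z)f-2\Phi(f,v_z)e+O(2).
\]
This vanishes at the origin, and so do the brackets $[\rho_ze,\rho_wf]$. At the origin we obtain
\begin{align*}
R(\rho_ze,\rho_wf)g&=\rho_z(e)\big(\nabla_{\rho_wf}g\big)-\rho_w(f)\big(\nabla_{\rho_ze}g\big)\\
&=-2(z\wedge w)\big(\Phi(e,f)g+\Phi(f,g)e+\Phi(g,e)f\big).
\end{align*}
The last parenthesis equals $-\frac12\langle e,f,g\rangle$.
\end{proof}

\subsection{Higher products and strong formality}
Let $\Aa_0=\hSym W(H^1)$, with linear differentials. It is the Dolbeault algebra of the flat germ. In the proof above, the primitives $u(e,f)$ produced a Maurer--Cartan element over $\Aa_0/\m^3$. An extension to higher order is a simultaneous choice of primitives for all longer products. By analogy with the uniform vanishing of Massey products in \cite{DGMS75}, we make the following definition.

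\begin{defi}
The ABC-Massey products of $H^1$ \emph{vanish uniformly through length $n$} if $L$ has a Maurer--Cartan element over $\Aa_0/\m^{n+1}$ whose linear part is the identity.
\end{defi}

\begin{theo}\label{theo:flat}
Let $n\geq2$. The ABC-Massey products of $H^1$ vanish uniformly through length $n$ if and only if $\nabla^kR$ vanishes at the origin of $M_L$ for all $k\leq n-3$. If $L$ is strongly formal, then $M_L$ is flat. The converse holds if $L$ is of degree one.
\end{theo}
\begin{proof}
By Proposition~\ref{prop:represent}, uniform vanishing is equivalent to the existence of an isomorphism $\Aa_L/\m^{n+1}\cong\Aa_0/\m^{n+1}$ inducing the identity on $W(H^1)$.

Such an isomorphism gives coordinates and a frame of $E$ in which the vector fields $\rho_z(e)$ are constant up to $O(n)$. By \eqref{eq:obata} the connection matrix is $O(n-1)$, and so $R=O(n-2)$.

Conversely, suppose $R=O(n-2)$. Use normal coordinates and a frame of $E$ that is parallel along rays. The structure equations show that the connection matrix is $O(n-1)$ and that the $\rho_z(e)$ are constant up to $O(n)$. Thus $d_zx_w^\alpha\equiv(z\wedge w)\xi^\alpha$ modulo $\m^{n+1}$. Applying $d_z$ gives $d_z\xi^\alpha\in\m^{n+1}$, and we have the required isomorphism. If $R=0$, the same argument gives $\Aa_L\cong\Aa_0$.

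If $L$ has zero differentials, the tautological element $v$ is a Maurer--Cartan element over $\Aa_0$, because $[H^1,H^1]=0$. So $\Aa_L\cong\Aa_0$. Since $M_L$ is a homotopy invariant, strong formality implies flatness. Finally, if $L$ is of degree one and $M_L$ is flat, then $L$ has the same germ as the abelian Lie algebra $H^1$. The two are weakly equivalent by Theorem~\ref{theo:equiv}.
\end{proof}

Theorems~\ref{theo:curv} and~\ref{theo:flat} together give Theorem~\ref{intro:curv}.

\section{Higgs bundles and instantons}\label{sec:gauge}

In this section we identify $M_L$ for the Lie algebras of gauge theory, and pass from germs to global moduli spaces.

\subsection{Deformation algebras}
Let $V$ be a Hermitian vector bundle of rank $n$. We write $\End_0V$ for its trace-free endomorphisms, and $\sigma(\alpha)=-\alpha^*$.

\begin{exam}[Higgs bundles]\label{exam:higgs}
Let $(V,\theta)$ be a stable Higgs bundle with trace-free Higgs field on a compact K\"ahler manifold $X$. If $\dim X>1$, assume that $c_2(\End V)=0$ in real cohomology. Give $V$ its Hermitian--Yang--Mills metric \cite{Hit87,Sim92}. The \emph{deformation algebra} is
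\[
L=A^*(X,\End_0V),\qquad d_1=\delb+[\theta,-],\qquad d_2=\del+[\theta^*,-],
\]
with $j=(-1)^p\sigma$ on forms of type $(p,q)$. When $\theta=0$ it is bigraded. On a curve, the Maurer--Cartan elements with $a_2=ja_1$ are the solutions of Hitchin's equations.
\end{exam}

\begin{exam}[Hyperholomorphic bundles]\label{exam:inst}
Let $X$ be a compact hyperk\"ahler manifold. Suppose that $V$ has an irreducible unitary connection whose curvature on $\End_0V$ has type $(1,1)$ for every $I_z$. The \emph{deformation algebra} is
\[
L=A^{0,*}(X,\End_0V),
\]
with the differentials and the quaternionic structure of the Dolbeault algebra of $X$, coupled to the connection and to $\sigma$. In real dimension four, the Maurer--Cartan elements with $a_2=ja_1$ are the instantons.
\end{exam}

In both examples $L$ has the $\del\delb$-property and finite-dimensional cohomology \cite{Sim92,Ver96}, and $H^0=0$ by irreducibility. So $L$ is smooth as soon as the bracket vanishes on $H^1$. On a curve or a hyperk\"ahler four-manifold, $H^2$ is dual to $H^0$, and $L$ is of degree one.

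Assume that $L$ is smooth. Let $M$ be the moduli space with fixed determinant, and let $m\in M$ be the given point. We use the following standard description of $M$ near $m$. See \cite{Hit87,Fuj91,Sim97} for Higgs bundles, and \cite{Ito88,Ver96} for hyperholomorphic bundles.
\begin{enumerate}
\item[(a)] The space $M$ is a hyperk\"ahler manifold, parametrized by a smooth family $\alpha=(\alpha_1,j\alpha_1)$ of Maurer--Cartan elements of $L$ with $\alpha(m)=0$.
\item[(b)] For every $z\neq0$ and every point $p$ near $m$, the map
\[
(T_pM,I_z)\longrightarrow H^1\big(L,d_z+[\alpha_z(p),-]\big),\qquad Y\longmapsto[Y(\alpha_z)],
\]
is a complex linear isomorphism.
\end{enumerate}

\begin{theo}\label{theo:moduli}
Let $L$ be a smooth deformation algebra as in Example~\ref{exam:higgs} or~\ref{exam:inst}. Then $M_L$ is isomorphic to the real hypercomplex germ of $M$ at $m$.
\end{theo}
\begin{proof}
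Let $\Oo$ be the ring of complex Taylor series of $M$ at $m$, viewed as a test algebra in degree zero. The Taylor series of $\alpha$ is a real Maurer--Cartan element over $\Oo$. It is classified by a real morphism $\Aa_L^0\to\Oo$. By (b), the map $Y\mapsto\pi Y(\alpha_1)$ is a real isomorphism $T_mM\to H^1$. Since $\alpha_2=j\alpha_1$, the complexified map $Y\mapsto\pi Y(\alpha)$ is an isomorphism onto $H^1\oplus H^1$. Hence $\Aa_L^0\to\Oo$ is an isomorphism, and we identify the two rings.

Write the universal element as $a=a^0+a^1$, with $a^k_z\in\Aa_L^k\hot L^{1-k}$. Then $\alpha$ is gauge equivalent to $a^0$. For $z\neq0$, let $K_z$ be the $\Oo$-module of formal vector fields $Y$ with
\[
Y(a^0_z)\in\big(d_z+[a^0_z,-]\big)(\Oo\hot L^0).
\]
This condition is gauge invariant. By (b), and because Green operators depend smoothly on parameters, $K_z$ contains the Taylor series of the sections of $T^{0,1}_{I_z}$. By the component of the Maurer--Cartan equation in $\Aa_L^1\hot L^1$, it also contains $\rho_z(E)$.

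We claim that $K_z=\rho_z(E)$. Otherwise $K_z$ contains some $Y=\rho_w(e)$, where $w\wedge z\neq0$ and $e$ vanishes to some finite order $k$. Write $Y(a_z^0)=d_zs+[a_z^0,s]$. The map $d_z$ is injective on $L^0$, so $s$ vanishes to order at least $k$. Apply $\pi$ to the terms of order $k$. The left side gives the leading term of $(w\wedge z)e$, and the right side gives zero. This contradiction proves the claim.

So $T^{0,1}_{I_z}\subset\rho_z(E)$. Both are direct summands of the same rank, and hence they are equal for all $z$.
\end{proof}

Theorem~\ref{intro:moduli} follows from this and Theorem~\ref{theo:equiv}.

\begin{rema}
The algebra of ordinary forms already sees these germs. Let $\widetilde C\to C$ be an unramified Galois cover of curves with group $G$, and let $G\to PU(n)$ be irreducible. The associated stable bundle has deformation algebra $(A^{*,*}(\widetilde C)\otimes\mathfrak{sl}_n)^G$. So the $G$-equivariant real pluripotential homotopy type of $\widetilde C$ determines the germ of the Hitchin moduli space of $C$ at this bundle.
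\end{rema}

\subsection{A Torelli theorem}
When the moduli space is complete, the germ determines it globally.

\begin{prop}\label{prop:global}
Let $L$ and $L'$ be deformation algebras of degree one, whose moduli spaces $M$ and $M'$ are connected, simply connected and complete. Then $L$ and $L'$ are weakly equivalent as quaternionic Lie algebras if and only if there is a diffeomorphism $(M,m)\to(M',m')$ preserving $I$, $J$ and $K$.
\end{prop}
\begin{proof}
By Theorems~\ref{theo:equiv} and~\ref{theo:moduli}, it suffices to extend an isomorphism $\psi$ of real germs to a diffeomorphism. The map $\psi$ preserves the Obata connections, which are the Levi-Civita connections. It is therefore the Taylor series of
\[
f=\exp_{m'}\circ\, d_m\psi\circ\exp_m^{-1}.
\]
Ricci-flat metrics are real analytic in normal coordinates, so $f$ is affine near $m$. An affine isomorphism between connected open subsets of simply connected analytic manifolds with complete analytic connections extends to a global one \cite[Ch.~VI, \S6]{KN63}. The extension preserves $I$, $J$ and $K$, because they are parallel.
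\end{proof}

Now let $C$ be a curve of genus at least two, and let the rank $n\geq2$ be coprime to the degree $d$. Let $M$ be the moduli space of stable Higgs bundles with fixed determinant and trace-free Higgs field, and let $N\subset M$ be the moduli space of stable bundles. We recall the following facts.
\begin{itemize}
\item The manifold $M$ is connected and complete, and $T^*N$ is a dense Zariski open subset of $(M,I)$. Scaling the Higgs field defines a holomorphic $\CC^*$-action, for which the holomorphic symplectic form has weight one \cite{Hit87,Nit91}.
\item The manifold $N$ is projective and simply connected, with $H^0(N,T_N)=0=H^0(N,\Omega^1_N)$. For fixed $n$ and $d$, it determines $C$ \cite{NR75}.
\end{itemize}
In particular $M$ is simply connected.

\begin{theo}\label{theo:torelli}
Let $L$ and $L'$ be the deformation algebras of stable Higgs bundles of rank $n$ and degree $d$ on curves $C$ and $C'$ of genus at least two.
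\begin{enumerate}
\item The Lie algebra $L$ is not strongly formal. Its triple ABC-Massey product is non-zero for a dense open set of Higgs bundles.
\item If $L$ and $L'$ are weakly equivalent as quaternionic Lie algebras, then $(M,m)\cong(M',m')$ as hypercomplex manifolds, and $C\cong C'$.
\end{enumerate}
\end{theo}
\begin{proof}
A complete, simply connected, flat K\"ahler manifold is a vector space, whereas $M$ contains the compact submanifold $N$. So $M$ is not flat. By analyticity, its curvature is non-zero on a dense open set and vanishes to infinite order nowhere. Part (1) now follows from Theorems~\ref{theo:curv}, \ref{theo:flat} and~\ref{theo:moduli}.

For (2), Proposition~\ref{prop:global} gives an isomorphism $f\colon M\to M'$, which is in particular holomorphic for $I$. To recover $N$ we use an argument of Biswas, G\'omez, Hoffmann and Logares \cite{BGHL09}. The bundle $TM|_N=T_N\oplus\Omega^1_N$ has no non-zero section. So the generator of the $\CC^*$-action on $M'$ vanishes along $f(N)$, and $f(N)$ lies in a component $N''$ of the fixed locus.

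At a point of $N''$, the symplectic form pairs the tangent weights $k$ and $1-k$. The weight zero space has at least half the dimension, so $0$ and $1$ are the only weights. The points that flow into $N''$ as $t\to0$ therefore fill a neighbourhood of $N''$. This neighbourhood meets the dense set $T^*N'$, whose points flow into $N'$. Hence $N''=N'$. By dimension $f(N)=N'$, and so $C\cong C'$.
\end{proof}

This proves Theorem~\ref{intro:torelli}.

\appendix

\section{Proof of Lemma~\ref{lemm:smooth}}\label{app}

Let $L$ be smooth. We first note that each dg Lie algebra $(L,d_z)$ is unobstructed. For $z\wedge w\neq0$, the decomposition \eqref{eq:split} shows that
\[
(L,d_z)\longleftarrow(\ker d_w,d_z)\longrightarrow(H,0)
\]
are quasi-isomorphisms, as in \cite{DGMS75}. Deformation functors are invariant under quasi-isomorphism \cite{GM88,Hin01}, and that of $H$ is smooth because $[H^1,H^1]=0$. So all obstruction classes of $(L,d_z)$ vanish.

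Let $a$ be the tautological element over $\Mm$, and let $\pi^k\colon L\to H^k$ be the projections. Put
\[
v^k=\pi^ka,\qquad \xi^k=\tfrac12(d_1v_2^k-d_2v_1^k),\qquad \kappa^k_{zw}=-\tfrac12\pi^k[a_z,a_w].
\]
The coefficients of $v_1^k$ and $v_2^k$ have degree $1-k$, those of $\xi^k$ have degree $2-k$, and together they freely generate $\Mm$. The Maurer--Cartan equation gives
\begin{equation}\label{eq:app}
d_zv_w^k=(z\wedge w)\xi^k+\kappa^k_{zw},\qquad (z\wedge w)\,d_z\xi^k=-d_z\kappa^k_{zw}.
\end{equation}
We say that such an element lies in an ideal if its coefficients do.

Let $J$ be the closed ideal generated by $v^k$ and $\xi^k$ for $k\geq2$, and let $J'$ be the closed differential ideal generated by $J$. The ideal $J$ contains all elements of negative degree, and its generators lie in the differential ideal generated by such elements. Thus $\Aa_L=\Mm/J'$, while $\Mm/J=\hSym W(H^1)$. It remains to prove that $J'=J$.

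We show by induction that $J'\subset J+\m^n$. This is clear for $n=1$, so assume it for some $n$. We claim that
\[
\kappa^k_{zw}\in J+\m^{n+1}\qquad\text{for all }k\geq2.
\]
For $k\geq3$ the coefficients have negative degree, and there is nothing to prove. For $k=2$, let $a^i_z$ be the component of $a_z$ in $\Mm^i\hot L^{1-i}$. Modulo $J$, the component of the Maurer--Cartan equation in $\Mm^0\hot L^2$ reads
\[
\del_za_z^0+\tfrac12[a_z^0,a_z^0]\equiv-\delta_za_z^{-1},
\]
where $\delta_z$ and $\del_z$ act on $\Mm$ and on $L$ respectively. The right side lies in $J'\subset J+\m^n$. So $a_z^0$ is a Maurer--Cartan element of $(L,d_z)$ over the degree zero part of $\Mm/(J+\m^n)$. The obstruction to lifting it modulo $J+\m^{n+1}$ is the image of the left side under $\pi^2$, which is the class of $-d_zv^2_z=-\kappa^2_{zz}$. This obstruction vanishes for every $z$, and the claim follows by polarization.

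Now $\kappa^k_{zw}$ also lies in $\m^2$, and $J$ is generated by part of a system of coordinates. Hence $\kappa^k_{zw}\in\m J+\m^{n+1}$, and
\[
d_z\kappa^k_{zw}\in J+\m J'+\m^{n+1}\subset J+\m^{n+1}.
\]
By \eqref{eq:app}, the differentials of all generators of $J$ lie in $J+\m^{n+1}$. This ideal is therefore differential, and so it contains $J'$. The induction is complete, and $J'=J$ because $J$ is closed. \qed

\end{document}
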